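# Learning with a linear loss function. A one-scale proof of the bounds for regularized ERM and minmax MOM estimators. Applications to sparse PCA.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecué and Neirac proved excess risk and estimation bounds for regularized ERM, minmax MOM and regularized minmax MOM estimators under a linear loss. We derive their general bounds from one short deterministic inequality. For the main theorem, on regularized minmax MOM, the proof uses one localized set and one event, and the constants improve. We also give direct proofs for sparse PCA. The robust sparse PCA bound turns out to need an additional variance assumption.

**Keywords:** linear loss, median-of-means, localization, adversarial contamination, sparse PCA.

## 1 Introduction

The semidefinite relaxations used in community detection, synchronization, Max-Cut and sparse PCA all optimize a linear function of the data. They were studied in [6] as empirical risk minimizers (ERM) for a linear loss. Lecué and Neirac [LN] extended this theory to regularized ERM and to the minmax median-of-means (MOM) estimators of [8]. Their most general result, which we call the main theorem, is [LN, Theorem 2.32]. It allows for a regularization norm, a general localization function, heavy tails and adversarial outliers.

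Its proof adapts the scheme of Chinot, Lecué and Lerasle [5], and we know of no simpler one. It works with two nested localized sets, each with its own event, and transfers the sparsity equation from the smaller set to the larger. It then examines the boundaries of both sets to find a level that separates two suprema. A further argument on the blocks gives the excess risk bound. Most of these steps are repeated for each estimator and each localization.

**Goal of the paper.** We replace this scheme by a basic inequality. The curvature assumption says that a sublevel set of the excess risk $L$ lies inside the localized set. Since $L$ is linear, the factor that shrinks an error $h$ into this sublevel set is explicit:
$$t(h)=\max\big(1,\ \|h\|/\rho,\ L(h)/s\big).$$
One event bounds the noise by $\varepsilon t(h)$ on the whole model, and the regularized excess risk grows at least like $\kappa t(h)$ with $\kappa>\varepsilon$. The definition of the estimator then bounds $t$, which gives all the conclusions together (Lemma 5.1). The second set, the second event, the transfer of the sparsity equation and the separating level are no longer needed.

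Several ingredients are due to others. Rescaling towards the oracle is classical [4, Chapter 6], and it underlies the homogeneity arguments of [5, 11, LN]. The sparsity equation and its use come from [9]. The proof of Lemma 5.3 is an argument of Lugosi and Mendelson [12], with the constants tracked. Our contribution is the reduction to one scale. The only results used without proof are three textbook inequalities, stated in Section 5.

**Notations.** The numbering of [LN], and all our comments on it, refer to the arXiv version of October 2023. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the entrywise norms of a matrix, and $\sigma_i$ for independent Rademacher signs that are independent of the data. As in [LN], minimizers are assumed to exist, suprema to be measurable, and fixed points to be positive and finite.

## 2 General excess risk and estimation bounds

Proofs are gathered in Section 5.

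### 2.1 General framework

Let $\tilde X_1,\dots,\tilde X_N$ be i.i.d. with law $P$ in a Hilbert space $H$, and let $\ell_Z(x)=-\langle x,Z\rangle$. The model $\mathcal C\subset H$ is star-shaped in an oracle $Z^*\in\operatorname{argmin}_{\mathcal C}P\ell_Z$. Put
$$D=\mathcal C-Z^*,\qquad L(h)=P\ell_h .$$
Thus $L$ is linear, it is nonnegative on $D$, and $L(h)$ is the excess risk of $Z^*+h$. For an estimator $\hat Z$ we write $\hat h=\hat Z-Z^*$.

Let $\|\cdot\|$ be the regularization norm. Let $G:H\to\mathbb R$ be continuous along segments, with $G(0)=0$. For $0<\rho\le\infty$ and $g>0$, set
$$\mathcal B(\rho,g)=\{h\in D:\ \|h\|\le\rho,\ G(h)\le g\}.$$

**Definition 2.1.** The pair $(\rho,g)$ *has curvature* $A>0$ if $AL(h)\ge g$ for all $h\in D$ with $\|h\|\le\rho$ and $G(h)=g$.

It *satisfies the sparsity equation* if $\sup_{\Phi\in\Gamma}\langle\Phi,h\rangle\ge4\rho/5$ for all $h\in\mathcal B(\rho,g)$ with $\|h\|=\rho$. Here $\Gamma$ is the set of subgradients of $\|\cdot\|$ at the points $Y$ with $\|Y-Z^*\|\le\rho/20$.

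### 2.2 Regularized ERM

Here the data are not corrupted, $P_N$ is their empirical measure, and
$$\hat Z\in\operatorname*{argmin}_{Z\in\mathcal C}\big(P_N\ell_Z+\lambda\|Z\|\big).\tag{1}$$

**Theorem 2.2** ([LN, Theorem 2.12]). *Let $A,\rho>0$, $\delta\in(0,1)$ and*
$$g=\inf\Big\{g'>0:\ \mathbb P\Big(\sup_{h\in\mathcal B(\rho,g')}|(P_N-P)\ell_h|\le \frac{g'}{3A}\Big)\ge1-\delta\Big\}.$$
*Suppose that $(\rho,g)$ has curvature $A$ and satisfies the sparsity equation, and that $\frac{10g}{21A\rho}<\lambda<\frac{2g}{3A\rho}$. Then, with probability at least $1-\delta$,*
$$\|\hat h\|\le\rho,\qquad G(\hat h)\le g,\qquad L(\hat h)\le g/A .$$

### 2.3 Median of means estimators

An adversary who sees the sample now changes at most $|\mathcal O|$ of its points. The indices are split into $K\ge100|\mathcal O|$ fixed blocks $B_1,\dots,B_K$ of equal size. We write $\mathrm{MOM}_K(f)$ for a median of the $K$ block means of $f$ on the corrupted data. The estimator is
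$$\hat Z\in\operatorname*{argmin}_{Z\in\mathcal C}\ \sup_{Z'\in\mathcal C}\Big(\mathrm{MOM}_K(\ell_Z-\ell_{Z'})+\lambda(\|Z\|-\|Z'\|)\Big).\tag{2}$$
The complexity and variance terms of a set $T\subset H$ are
$$E(T)=\mathbb E\sup_{h\in T}\Big|\frac1N\sum_{i=1}^N\sigma_i\ell_h(\tilde X_i)\Big|,\qquad V(T)=\sqrt{\frac KN}\,\sup_{h\in T}\sqrt{\operatorname{Var}\ell_h(\tilde X_1)} .$$

#### 2.3.1 The minmax MOM estimator

**Theorem 2.3.** *Let $\lambda=0$. Suppose that $(\infty,g)$ has curvature $A$, and that $\mathcal B=\mathcal B(\infty,g)$ satisfies $4E(\mathcal B)+V(\mathcal B)\le g/(32A)$. Then, with probability at least $1-e^{-K/4}$, we have $L(\hat h)\le g/(2A)$ and $G(\hat h)\le g$.*

This contains the three unregularized theorems of [LN]. Below, $r^*$ is the fixed point of the theorem in question.

- In Theorems 2.15 and 2.21, $g=(r^*)^2$ satisfies $E\le g/6400$ and $V\le g/\sqrt{12800}$, so $4E+V\le g/64$. Take $G=L$ and $A=1$ for the first, and $A=2$ for the second. The statement of Theorem 2.21 leaves $K\ge100|\mathcal O|$ and $G(0)=0$ implicit.
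- In Theorem 2.18, $G(h)=P\ell_h^2$, $A<1$ and $g=\max((r^*)^2,3200A^2K/N)$. By star-shapedness, $E(\mathcal B(\infty,g))/\sqrt g$ is non-increasing in $g$, so $E\le g/3200$. Also $V\le\sqrt{Kg/N}\le g/(\sqrt{3200}A)$.

#### 2.3.2 The regularized minmax MOM estimator

**Theorem 2.4** (main theorem). *Suppose that $G(\alpha h)\ge\alpha G(h)$ for all $\alpha\ge1$ and $h\in D$. Let $0<\gamma\le1/3200$ and $\rho>0$. For $b\in\{1,2\}$ put*
$$g_b=\inf\big\{g>0:\ E(\mathcal B(b\rho,g))\le\gamma g,\quad 400\sqrt2\,V(\mathcal B(b\rho,g))\le g\big\}.$$
*Suppose that $(\rho,g_1)$ satisfies the sparsity equation, and that $(\rho,g_1)$ and $(2\rho,g_2)$ have curvature $A\le1$. Let $\lambda=11g_2/(40\rho)$. Then, with probability at least $1-e^{-K/4}$,*
$$\|\hat h\|\le2\rho,\qquad L(\hat h)\le\tfrac9{10}g_2,\qquad G(\hat h)\le g_2 .$$

In the notation of [LN], $g_b=r^*_{\mathrm{RMOM,G}}(\gamma,b\rho)^2$. Their Theorem 2.32 is this statement with $\gamma=1/32000$, with $93/100$ in place of $9/10$, and with the smaller probability $1-2e^{-72K/625}$. The case $G=L$ gives their Theorem 2.24. Both statements omit the square on $r^*$ in the formula for $\lambda$. This is a misprint, since both proofs use $\lambda\rho=11g_2/40$. The $L_2$ variant is treated in Remark 1 below.

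## 3 Control of the empirical covariance matrix

In Sections 3 and 4, the $\tilde X_i$ are i.i.d. centered vectors of $\mathbb R^d$ with covariance $\Sigma$. The framework above is applied to the matrices $\tilde X_i\tilde X_i^\top$. Fix $1\le k\le d$ and $x\ge1$, and put $r=2\log(ed/k)+x$.

**Assumption 3.1.** We have $N\ge r/2$, and $\|\tilde X_{1p}\tilde X_{1q}-\Sigma_{pq}\|_{L_j}\le w^2j$ for all $p,q\le d$ and $2\le j\le r$.

**Lemma 3.2.** *Grant Assumption 3.1 and put $\tau=28w^2\sqrt{r/N}$. For fixed signs $\eta_i$, let $W=\frac1N\sum_i\eta_i(\tilde X_i\tilde X_i^\top-\Sigma)$. There is a random variable $\zeta\ge0$ such that*
$$\mathbb E\zeta^2\le k^2\tau^2e^{-x}\qquad\text{and}\qquad|\langle W,h\rangle|\le\tau\|h\|_1+\zeta\|h\|_2\quad\text{for all }h .$$

The proof clips the entries of $W$, a device known from the analysis of the Lasso [1, 13]. The moment estimate it uses also follows from Latała's inequality [7], but we prove it directly.

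## 4 Sparse PCA

Let $\Sigma=I_d+\theta\beta\beta^\top$, where $\theta>0$ and $\beta$ is a $k$-sparse unit vector. Let $\mathcal C=\{Z\succeq0:\operatorname{Tr}Z=1\}$. Then $Z^*=\beta\beta^\top$, by (7) below.

If $\hat\beta$ is a leading unit eigenvector of $\hat Z$, then $\hat\beta\hat\beta^\top$ is a rank-one projector nearest to $\hat Z$. Hence $\|\hat\beta\hat\beta^\top-Z^*\|_2\le2\|\hat h\|_2$, as in [14], and it is enough to bound $\hat h$.

### 4.1 $\ell_1$ and SLOPE regularized ERM estimators

Take weights $\omega_1\ge\dots\ge\omega_{d^2}>0$ and the norm $\|h\|=\sum_j\omega_jh_j^\sharp$, where $h^\sharp$ lists the absolute entries of $h$ in non-increasing order. Put $\Lambda^2=\sum_{j\le k^2}\omega_j^2$.

**Theorem 4.1.** *Grant Assumption 3.1 and let $\lambda\omega_{d^2}\ge2\tau$. With probability at least $1-e^{-x}$, the estimator (1) satisfies*
$$\|\hat h\|_2\le\frac{5\lambda\Lambda}\theta,\qquad\|\hat h\|\le\frac{25\lambda\Lambda^2}\theta,\qquad L(\hat h)\le\frac{13\lambda^2\Lambda^2}\theta .$$

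This gives both ERM theorems of [LN, Section 4], with their unspecified constant $b$ equal to $200w^2$.

- For Theorem 4.6, take $\omega_j=1$ and $x=\log(ed/(10k))$, so that $\Lambda=k$. The conditions $k\le ed/200$ and $N\ge3x$ give $N\ge r/2$. They also place the prescribed $\lambda$ between $0.6$ and $1.2$ times $b\sqrt{\log(ed/k)/N}$, so $\lambda\ge2\tau$. In particular, $\|\hat h\|_2\le6b\sqrt{k^2\log(ed/k)/(N\theta^2)}$.
- For Theorem 4.10, take $x=\log(ed^2/k^2)$ and $\omega_j^2=\log(ed^2/j)+2x$, which is the indexing of the weights used in [LN, Section 5.2.2]. Then $\omega_{d^2}^2=r$ and $\Lambda^2\le4k^2x$. Every $\lambda\ge56w^2/\sqrt N$ is allowed.

### 4.2 $\ell_1$ regularized minmax MOM estimator

**Theorem 4.2.** *Grant Assumption 3.1 with $x=1$, and suppose that*
$$\operatorname{Var}\langle\tilde X_1\tilde X_1^\top,h\rangle\le v^2\|h\|_2^2\qquad\text{for all }h\in D.\tag{3}$$
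*Let $\lambda\ge176\tau+4(v/k)\sqrt{K/N}$. With probability at least $1-e^{-K/4}$, the estimator (2) with the $\ell_1$ norm satisfies*
$$\|\hat h\|_2\le\frac{57\lambda k}\theta,\qquad\|\hat h\|_1\le\frac{800\lambda k^2}\theta,\qquad L(\hat h)\le\frac{1600\lambda^2k^2}\theta .$$
*Without (3), the same holds with $v=20w^2k$.*

For $v$ of order $w^2$, the smallest $\lambda$ gives the rates of [LN, Theorem 4.14], with no condition $\theta\le k$. That theorem does not assume (3). Its proof obtains (3) by treating the products $\tilde X_{1p}\tilde X_{1q}$ as uncorrelated, which its hypotheses do not imply. The Appendix shows that those rates can fail without (3).

## 5 Proofs

We use three standard inequalities; see [3, Theorem 6.2 and Chapter 11] and [10, Chapters 4 and 6]. Let $Y_1,\dots,Y_n$ be independent.

- *Symmetrization.* For integrable functions $f_{i,u}$,
$$\mathbb E\sup_u\sum_i\big(f_{i,u}(Y_i)-\mathbb Ef_{i,u}(Y_i)\big)\le2\,\mathbb E\sup_u\sum_i\sigma_if_{i,u}(Y_i).$$
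- *Contraction.* For $S\subset\mathbb R^n$, we have $\mathbb E\sup_{y\in S}\sum_i\sigma_i|y_i|\le\mathbb E\sup_{y\in S}\sum_i\sigma_iy_i$.
- *Bounded differences.* If changing one $Y_i$ changes $U(Y_1,\dots,Y_n)$ by at most $1/n$, then $\mathbb P(U\ge\mathbb EU+y)\le e^{-2ny^2}$ for $y>0$.

### 5.1 Proofs of Section 2

Given $\rho$, $\lambda$ and $s>0$, put $\mu=\lambda\rho$. In the unregularized case, take $\rho=\infty$ and $\lambda=\mu=0$. Define
$$T(\rho,s)=\{u\in D:\|u\|\le\rho,\ L(u)\le s\},\qquad t(h)=\max\Big(1,\frac{\|h\|}\rho,\frac{L(h)}s\Big),$$
$$R(h)=\lambda(\|Z^*+h\|-\|Z^*\|).$$
The *edge* of $T(\rho,s)$ consists of its points with $\|u\|=\rho$ or $L(u)=s$. Note that $|R(h)|\le\mu t(h)$.

**Lemma 5.1.** *Let $\kappa>\varepsilon>0$. Suppose that $L+R\ge\kappa$ on the edge of $T=T(\rho,s)$, and that $M:H\to\mathbb R$ satisfies*
$$|M(\alpha u)-L(\alpha u)|\le|\alpha|\varepsilon\qquad\text{for all }u\in T,\ \alpha\in\mathbb R.\tag{4}$$

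(a) *If $\hat h$ minimizes $M+R$ over $D$, then $\hat h\in T$.*

(b) *If $\hat Z$ minimizes $S(Z)=\sup_{Z'\in\mathcal C}\big(M(Z-Z')+\lambda(\|Z\|-\|Z'\|)\big)$ over $\mathcal C$, then*
$$t(\hat h)\le\max\Big(1,\frac{\mu+\varepsilon}{\kappa-\varepsilon}\Big),\qquad L(\hat h)\le(1+t(\hat h))(\mu+\varepsilon).$$

*Proof.* Put $f=L+R-\varepsilon t$. For $h\in D$, the point $h/t(h)$ lies in $T$. So (4) gives
$$M(h)+R(h)\ge f(h)\qquad\text{and}\qquad M(-h)-R(h)\le-f(h).$$
If $t(h)>1$, then $h/t(h)$ is on the edge. Since $L+R$ is convex and vanishes at $0$, we get
$$f(h)\ge(\kappa-\varepsilon)t(h)>0\quad\text{if }t(h)>1,\qquad\qquad f(h)\ge-(\mu+\varepsilon)\quad\text{if }t(h)=1.\tag{5}$$
In case (a), $f(\hat h)\le M(0)+R(0)=0$, so $t(\hat h)=1$. In case (b),
$$f(\hat h)\le M(\hat h)+R(\hat h)\le S(\hat Z)\le S(Z^*)\le\sup_D(-f)\le\mu+\varepsilon .$$
The bound on $t(\hat h)$ follows from (5). The bound on $L(\hat h)$ follows from $L\le f+(\mu+\varepsilon)t$. ∎

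The next two lemmas verify the two hypotheses of Lemma 5.1.

**Lemma 5.2.** *If $(\rho,g)$ has curvature $A$ and $s=g/A$, then $T(\rho,s)\subset\mathcal B(\rho,g)$. If $(\rho,g)$ also satisfies the sparsity equation, then $L+R\ge\min(s-\mu,\,0.7\mu)$ on the edge of $T(\rho,s)$.*

*Proof.* Let $u\in D$ satisfy $\|u\|\le\rho$ and $G(u)>g$. Then $G(\alpha u)=g$ for some $\alpha\in(0,1)$, so $L(u)\ge s/\alpha>s$. This proves the inclusion.

Now let $u$ be on the edge. If $L(u)=s$, then $L(u)+R(u)\ge s-\mu$. If $\|u\|=\rho$, let $\Phi$ be a subgradient at a point $Y$ with $\|Y-Z^*\|\le\rho/20$. Since $|\langle\Phi,\cdot\rangle|\le\|\cdot\|$,
$$\|Z^*+u\|\ge\|Y\|+\langle\Phi,Z^*-Y+u\rangle\ge\|Z^*\|-\rho/10+\langle\Phi,u\rangle .$$
Taking the supremum over $\Phi$ gives $R(u)\ge0.7\mu$, and $L(u)\ge0$. ∎

**Lemma 5.3.** *Let $T\subset H$ and $\varepsilon>0$ satisfy $8(4E(T)+V(T))\le\varepsilon$. With probability at least $1-e^{-K/4}$, the function $M(h)=\mathrm{MOM}_K(\ell_h)$ satisfies (4).*

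*Proof.* Let $Y_j(u)$ be the mean of $\ell_u-L(u)$ over the uncorrupted block $B_j$, so that $\mathbb E|Y_j(u)|\le V(T)$ for $u\in T$. Let $U$ be the supremum over $u\in T$ of the fraction of blocks with $|Y_j(u)|>\varepsilon$. Then
$$\varepsilon\,\mathbb EU\le\mathbb E\sup_{u\in T}\frac1K\sum_j|Y_j(u)|\le V(T)+2\,\mathbb E\sup_{u\in T}\frac1K\sum_j\sigma_jY_j(u)\le V(T)+4E(T)\le\frac\varepsilon8 .$$
The second inequality is symmetrization over the blocks, followed by contraction. The third is symmetrization over the $N$ observations, conditionally on the block signs.

By bounded differences, $U<1/8+0.36=0.485$ with probability at least $1-e^{-K/4}$. The adversary touches at most $0.01K$ blocks. So, for every $u\in T$, more than half of the observed block means of $\ell_u$ are within $\varepsilon$ of $L(u)$. On those blocks, the means of $\ell_{\alpha u}$ are within $|\alpha|\varepsilon$ of $L(\alpha u)$. The same is therefore true of their median over all blocks. ∎

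#### 5.1.1 Proof of Theorem 2.2

Put $s=g/A$ and $\varepsilon=s/3$. Let $g_n\downarrow g$ belong to the set that defines $g$. Each event $\{\sup_{\mathcal B(\rho,g)}|(P_N-P)\ell_h|\le g_n/(3A)\}$ has probability at least $1-\delta$, and so does their intersection. On it, Lemma 5.2 shows that $M(h)=P_N\ell_h$ satisfies (4).

The condition on $\lambda$ says exactly that $\kappa=\min(s-\mu,0.7\mu)$ exceeds $\varepsilon$. Lemmas 5.1(a) and 5.2 give $\hat h\in T(\rho,s)\subset\mathcal B(\rho,g)$. ∎

#### 5.1.2 Proof of Theorem 2.3

Take $s=\kappa=g/A$ and $\varepsilon=s/4$. Since $T(\infty,s)\subset\mathcal B$, Lemma 5.3 applies. Lemma 5.1(b) gives $t(\hat h)=1$, so $\hat h\in\mathcal B$, and it gives $L(\hat h)\le2\varepsilon$. ∎

#### 5.1.3 Proof of Theorem 2.4

The quantities $E$ and $V$ increase with the set, so the infima that define $g_1$ and $g_2$ are attained, and $g_1\le g_2$. They are also homogeneous. The assumption on $G$ gives $\mathcal B(2\rho,2g_1)\subset2\mathcal B(\rho,g_1)$, and hence
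$$g_1\le g_2\le2g_1.\tag{6}$$
As $L\ge0$ on $D$, we may take $A=1$. Choose
$$s=g_1,\qquad \mu=\tfrac{11}{40}g_2,\qquad\kappa=0.7\mu=\tfrac{7.7}{40}g_2,\qquad\varepsilon=\tfrac1{40}g_2 .$$
By (6), $s-\mu\ge\frac9{40}g_2\ge\kappa$. So Lemma 5.2 shows that $L+R\ge\kappa$ on the edge of $T=T(\rho,s)$, and that $T\subset\mathcal B(\rho,g_1)$. Therefore
$$8\big(4E(T)+V(T)\big)\le8\Big(\frac4{3200}+\frac1{400\sqrt2}\Big)g_1\le\varepsilon .$$
By Lemmas 5.3 and 5.1(b), with probability at least $1-e^{-K/4}$,
$$t(\hat h)\le\frac{12}{6.7}<2\qquad\text{and}\qquad L(\hat h)\le3\cdot\frac{12}{40}g_2=\frac9{10}g_2 .$$
In particular $\hat h\in T(2\rho,g_2)$, which lies in $\mathcal B(2\rho,g_2)$ by Lemma 5.2. ∎

*Remark 1.* Of the definition of $g_1$ and $g_2$, we used only (6) and the bounds on $E$ and $V$ at $(\rho,g_1)$. In the setting of [LN, Theorem 2.28], these hold for $G(h)=P\ell_h^2/A$ and $g_b=C_b/A$, where
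$$C_b=\max\big(320000A^2K/N,\ r^*_{\mathrm{RMOM},L_2}(\gamma,b\rho)^2\big).$$
The bounds are checked as in Section 2.3.1, and (6) as above. So $\lambda=11C_2/(40A\rho)$ gives $\|\hat h\|\le2\rho$, $P\ell_{\hat h}^2\le C_2$ and $L(\hat h)\le0.9C_2/A$. The printed statement has no factors $1/A$ and has $(r^*)^2$ in place of $C_2$. We do not claim that form; the proof in [LN] supports it only for $A=1$ and with $C_2$.

### 5.2 Proof of Lemma 3.2

Let $m$ be the largest even integer with $m\le r$, so that $2\le m\le2N$ and $m>r-2$. Fix $p,q$ and write $NW_{pq}=\sum_iz_i$. The $z_i$ are independent and centered, and $|\mathbb Ez_i^j|\le(w^2j)^j\le(ew^2)^jj!$ for $2\le j\le m$. The multinomial formula gives
$$\mathbb E\Big(\sum_iz_i\Big)^m\le m!\,(ew^2)^m\,c_m,$$
where $c_m$ is the coefficient of $y^m$ in $(1+y^2+y^3+\cdots)^N$. For $0<y\le1/2$ we have $c_m\le y^{-m}e^{2Ny^2}$. The choice $y=\sqrt{m/(8N)}$ yields
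$$\|W_{pq}\|_{L_m}\le\sqrt8\,e^{5/4}w^2\sqrt{m/N}\le\tau/e .$$
Put $\zeta^2=\sum_{p,q}W_{pq}^2\mathbf 1_{\{|W_{pq}|>\tau\}}$. Separating the entries below and above $\tau$ gives the bound on $\langle W,h\rangle$. Finally,
$$\mathbb E\zeta^2\le\tau^{2-m}\sum_{p,q}\mathbb EW_{pq}^m\le d^2\tau^2e^{-m}\le d^2\tau^2e^{2-r}=k^2\tau^2e^{-x}.\qquad∎$$

### 5.3 Proofs of Section 4

We need two known inequalities, from [14] and [2]. First, every $Z\in\mathcal C$ has $\|Z\|_2\le\operatorname{Tr}Z=1$. So $h=Z-\beta\beta^\top$ satisfies
$$L(h)=\theta(1-\beta^\top Z\beta)\ge\tfrac\theta2\|h\|_2^2.\tag{7}$$
Second,
$$\|Z^*+h\|-\|Z^*\|\ge\|h\|-2\Lambda\|h\|_2.\tag{8}$$

To see (8), choose a set $J$ of $k^2$ entries that contains the support of $Z^*$. Assign the $k^2$ largest weights to $J$ in the order of $|Z^*|$, and the others to $J^c$ in the order of $|h|$. The $i$-th largest entry of $|h|$ on $J^c$ is at least $h^\sharp_{k^2+i}$. The rearrangement and Cauchy–Schwarz inequalities give
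$$\|Z^*+h\|\ge\|Z^*\|-\Lambda\|h\|_2+\sum_{j>k^2}\omega_jh_j^\sharp,$$
and the last sum is at least $\|h\|-\Lambda\|h\|_2$.

#### 5.3.1 Proof of Theorem 4.1

Apply Lemma 3.2 with all $\eta_i=1$. By Markov's inequality, $\zeta\le k\tau$ with probability at least $1-e^{-x}$. On this event, the definition of $\hat Z$ and the condition $2\tau\le\lambda\omega_{d^2}$ give
$$L(\hat h)+R(\hat h)\le\langle W,\hat h\rangle\le\tau\|\hat h\|_1+k\tau\|\hat h\|_2\le\tfrac\lambda2\big(\|\hat h\|+\Lambda\|\hat h\|_2\big).$$
With (8), this becomes $L(\hat h)+\frac\lambda2\|\hat h\|\le\frac52\lambda\Lambda\|\hat h\|_2$. Then (7) gives $\|\hat h\|_2\le5\lambda\Lambda/\theta$, and substituting this back gives the other two bounds. ∎

#### 5.3.2 Proof of Theorem 4.2

Put $a=40\lambda k/\theta$, $\rho=10ka$ and $s=\theta a^2/2$, so that $s=2\mu$. By (7), $\|u\|_2\le a$ on $T=T(\rho,s)$. By (8) with $\Lambda=k$, we have $R(u)\ge0.8\mu$ for $u\in T$ with $\|u\|_1=\rho$. Since also $s-\mu=\mu$, we may take $\kappa=0.8\mu$.

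Translating the data by a fixed matrix does not change $M-L$. We may therefore apply Lemma 5.3 with $E(T)$ computed for the centered matrices $\tilde X_i\tilde X_i^\top-\Sigma$. Lemma 3.2, applied conditionally on the signs, and (3) give
$$E(T)\le\tau\rho+k\tau a=11k\tau a,\qquad V(T)\le va\sqrt{K/N}.$$
Without (3), Minkowski's inequality bounds the standard deviations on $T$ by $2w^2\rho$. So the second bound then holds with $v=20w^2k$.

The condition on $\lambda$ gives $8(4E(T)+V(T))\le2\lambda ka=\mu/5$. Lemma 5.1(b) with $\varepsilon=\mu/5$ yields $t(\hat h)\le2$. Thus $\|\hat h\|_1\le2\rho$ and $L(\hat h)\le2s$, and $\|\hat h\|_2\le\sqrt2\,a$ by (7). ∎

## 6 Appendix: a variance assumption is needed in robust sparse PCA

Let $d=2k$, and let $J$ be either the first or the second half of the coordinates. Put $\tilde X=\eta+\xi\mathbf 1_J$, where $\eta$ is uniform on $\{-1,1\}^d$. The variable $\xi$ is independent of $\eta$, equals $1$ or $-1$ with probability $1/400$ each, and is $0$ otherwise.

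This is a spiked model with $\beta=\mathbf 1_J/\sqrt k$ and $\theta=k/200\le k$. The coordinates are bounded by $2$, so the moment assumption holds with $w=2$.

Take $K=N$, a multiple of $100$. The samples with $\xi\ne0$ are those that have an even coordinate. With probability tending to one as $N\to\infty$, there are at most $N/100$ of them. In that case the adversary replaces them by fresh uniform sign vectors. Conditionally on this event, the observations are i.i.d. uniform sign vectors for both choices of $J$.

The two oracles are at distance $\sqrt2$. So, for one choice of $J$, any given estimator has $\|\hat h\|_2\ge1/\sqrt2$ with probability at least $1/2-o(1)$. However, [LN, Theorem 4.14] asserts that, with probability tending to one,
$$\|\hat h\|_2\le200\,C_2\max\Big(\sqrt{\log(2e)/N},\ 1/k\Big),$$
where $C_2$ does not depend on $k$ or $N$. The right-hand side tends to zero as $k,N\to\infty$, which is a contradiction.
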